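# Jordan decomposition to isolated blocks for the inductive Alperin–McKay condition and its refinements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruhstorfer reduced the inductive Alperin–McKay condition for groups of Lie type to strictly quasi-isolated blocks. We reduce it to isolated blocks, in all types and for all non-defining primes, and we remove a hypothesis on normalisers from his theorem. We also prove reductions to isolated blocks for the Galois refinement of the condition and for Späth's Character Triple Conjecture. The main tool is a splendid Rickard equivalence compatible with all automorphisms.

## 1. Introduction

Let $\mathbf G$ be a simple simply connected algebraic group over $\overline{\mathbb F}_p$. Let $F$ be a Steinberg endomorphism such that $G=\mathbf G^F$ is quasi-simple, and let $\ell\ne p$ be a prime. Blocks are $\ell$-blocks and are identified with their idempotents.

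A block $b$ of $G$ belongs to the Broué–Michel idempotent $e_s^G$ of a semisimple $\ell'$-element $s\in\mathbf G^{*F}$. Let $\mathbf L^*$ be the smallest Levi subgroup containing $C^\circ_{\mathbf G^*}(s)$, and let $\mathbf L\le\mathbf G$ be dual to it. The block is *isolated* if $\mathbf L=\mathbf G$. It is *strictly quasi-isolated* under the weaker condition that $C^\circ_{\mathbf G^*}(s)C_{\mathbf G^*}(s)^F$ lies in no proper Levi subgroup. Put $L=\mathbf L^F$ and
$$L_0=[\mathbf L,\mathbf L]^F=L_1\times\dots\times L_t .$$
Each $L_i$ comes from a simple simply connected group whose Dynkin diagram is a subdiagram of that of $\mathbf G$.

### 1.1 The conditions

Let $J\trianglelefteq A$ be finite groups. For $i=1,2$ let $(A_i,J_i,\psi_i)$ be character triples with $J_i=J\cap A_i$ and $JA_1=JA_2=A'$. Assume that $A_i$ contains the centraliser in $A'$ of a defect group of the block of $\psi_i$. Following [S1], the triples are related by $\sim_J$ if they have associated projective representations $\mathcal P_i$ such that:

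* $\mathcal P_1$ and $\mathcal P_2$ have the same factor set on $A'/J$ and the same scalars on $C_{A'}(J)$;
* for $J\le I\le A'$ and each irreducible projective representation $\mathcal Q$ of $I/J$ with the inverse factor set, the blocks of $\mathcal Q\otimes\mathcal P_i|_{I\cap A_i}$ induce to the same block of $I$.

When $J_1=J$ this is the relation $\ge_b$. Now let $c$ be a block of $J$ with defect group $D$.

**Alperin–McKay.** Let $c$ be $A$-stable and let $Q\le D$ be normalised by $N_A(D)$. Let $c_Q$ be the block of $N_J(Q)$ with defect group $D$ that induces to $c$. The statement $\mathrm{AM}(A,c,Q)$ asks for an $N_A(D)$-equivariant bijection $\Omega:\mathrm{Irr}_0(c)\to\mathrm{Irr}_0(c_Q)$ with
$$(A_\chi,J,\chi)\ge_b(N_A(Q)_{\Omega(\chi)},N_J(Q),\Omega(\chi)).\tag{1}$$
For $Q$ characteristic in $D$, we write $\mathrm{AM}(c,Q)$ if this holds for all $A$. By the butterfly theorem, this means that $c$ has an iAM-bijection with respect to $N_J(Q)$ in the sense of [R2]. The *AM-good* condition for universal covering groups also asks for (1) modulo $Z(J)\cap\ker\chi$.

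**Galois refinement.** Let $\mathcal H\le\mathrm{Gal}(\mathbb Q^{\rm ab}/\mathbb Q)$ consist of the elements acting on $\ell'$-roots of unity as an integral power of $\zeta\mapsto\zeta^\ell$. The statement $\mathrm{AMN}(c)$ asks, for every $A\trianglerighteq J$, for a bijection $\mathrm{Irr}_0(c)\to\mathrm{Irr}_0(c_D)$ that is $(N_A(D)\times\mathcal H)_c$-equivariant. Moreover (1) must be afforded by a pair $(\mathcal P_1,\mathcal P_2)$ with the following property. For each $x\in(N_A(D)\times\mathcal H)_\chi$, the functions $\mu_i$ on $A_\chi/J$ for which $\mathcal P_i^x$ is similar to $\mu_i\mathcal P_i$ coincide. This is the blockwise form of the statement in [Ch], which builds on [NSV].

**Character Triple Conjecture** [S1, Ro1]. A *chain* $\tau$ is a sequence $Q_0<\dots<Q_n$ of $\ell$-subgroups, all normal in $Q_n$. Let $\mathcal C(c)$ be the set of pairs $(\tau,\psi)$ where $\psi\in\mathrm{Irr}(J_\tau)$ lies in a block inducing to $c$. For a subgroup $U<D$ central in $J$, consider the pairs with $Q_0=U$. The statement $\mathrm{CTC}(c,U)$ asks, for every $A\trianglerighteq J$, for an $N_A(U)_c$-equivariant bijection between the $J$-orbits with $n$ even and those with $n$ odd. It must preserve the defect of $\psi$, and corresponding triples $(A_{\tau,\psi},J_\tau,\psi)$ must be related by $\sim_J$.

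### 1.2 Previous results

An $\ell$-group $D$ is *Cabanes* if it has a unique maximal abelian normal subgroup $\mathrm{Cab}(D)$. Defect groups of the groups considered here are Cabanes for $\ell\ge5$, with $\ell\ge7$ in type $E_8$ [CE, Lemma 4.16].

Ruhstorfer [R2] proved that all blocks are AM-good if the strictly quasi-isolated blocks for all subdiagrams have iAM-bijections. One version uses normalisers of defect groups. The other uses Cabanes subgroups and assumes in addition that, in the relevant Levi subgroup, $\mathrm{Cab}(D)$ and the Cabanes subgroup for the derived group have the same normaliser.

For $\ell\ge5$ and types $A,B,C$ he reduced further to isolated blocks [R3]. This led to the verification in those types [R3, BrR]. He proved the Alperin–McKay conjecture for $\ell=2$ in [R4].

The three conditions of §1.1 have been reduced to quasi-simple groups by Navarro–Späth [NS], Chen [Ch] and Rossi [Ro2], respectively. Rossi [Ro3] approaches the third through $e$-Harish-Chandra theory, under restrictions on $\ell$.

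### 1.3 New results

**Theorem A.** *Let $b$ be a block of $G$ with defect group $D$. Assume one of the following, where $D_v$ denotes a defect group of $v$.*

1. *Every isolated block $v$ of every quasi-simple $L_i$ satisfies $\mathrm{AM}(v,D_v)$. Put $Q=D$.*
2. *We have $\ell\ge5$ and $D$ is Cabanes. Every isolated block $v$ of every quasi-simple $L_i$ has Cabanes defect groups and satisfies $\mathrm{AM}(v,\mathrm{Cab}(D_v))$. Put $Q=\mathrm{Cab}(D)$.*

*Then $\mathrm{AM}(b,Q)$ holds. If $G$ is the universal covering group of $G/Z(G)$ and $D$ is non-central, then $b$ is AM-good.*

This strengthens both versions of the main theorem of [R2]: only isolated blocks are needed, and the normaliser hypothesis disappears. Beyond [R3], it covers the types $D_n$, $E_6$, $E_7$ and the prime $3$.

**Theorem B.** *Let $Z\le Z(G)$, and let $\bar b$ be a block of $G/Z$ dominated by a non-isolated block $b$ of $G$. There are a finite group $H$ and a block $c$ of $H$, with the same defect group $D$ as $\bar b$, such that:*

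1. *$L/Z$ is normal in $H$, the quotient is a nilpotent $\ell'$-group, and $|H:Z(H)|<|G:Z(G)|$;*
2. *$\mathrm{AM}(c,Q)$ implies $\mathrm{AM}(\bar b,Q)$, for every characteristic subgroup $Q$ of $D$;*
3. *$\mathrm{AMN}(c)$ implies $\mathrm{AMN}(\bar b)$;*
4. *$\mathrm{CTC}(c,U)$ implies $\mathrm{CTC}(\bar b,U)$, for every $U<D$ central in $G/Z$.*

**Corollary C.** *(a) Consider any one of the statements $\mathrm{AM}(c,D)$, $\mathrm{AMN}(c)$ and $\mathrm{CTC}(c,U)$. A counterexample $(J,c)$ with $|J:Z(J)|$ minimal among all finite groups is not a non-isolated block of a group $G/Z$.*

*(b) If $O_\ell(L)\not\le Z(G)$, the Character Triple Conjecture holds for $\bar b$.*

Part (a) is immediate from Theorem B. In (b) we have $U<O_\ell(H)$, and then $\mathrm{CTC}(c,U)$ holds by [Ro1, Lemma 2.3]. We do not verify the conditions for isolated blocks.

The proof does not try to show that the Deligne–Lusztig bimodule extends to all automorphisms. We remove the $\ell$-part of the obstruction geometrically and absorb the $\ell'$-part into a central extension. The Brauer functor then produces the same central extension at every local level. Consequently we need neither the cyclicity assumption of [R3] nor the theorems on stabilisers and extensions of characters used in [R2]. We also do not use [BDR, Theorems 7.5–7.7].

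## 2. Pure complexes

Let $k=\overline{\mathbb F}_\ell$ and let $\mathcal O$ be its ring of Witt vectors. When discussing characters we extend scalars to an algebraic closure of the fraction field. Elements of $\mathcal H$ are extended to this field so that they act on $\mathcal O$ by powers of Frobenius. Factor sets take values in roots of unity.

Let $\Delta$ be a finite group and $h$ a conjugation-invariant integer function on its $\ell$-subgroups. Call a bounded complex $X$ of $\ell$-permutation modules over $\mathcal O\Delta$ or $k\Delta$ *$h$-pure* if each Brauer quotient $X(R)$ has no cohomology outside degree $h(R)$. Then $X$ has cohomology in at most one degree. We denote it by $\mathsf H(X)$; it is free over the coefficient ring. These complexes are Rickard's endosplit resolutions [Ri2], with the degrees recorded.

**Lemma 2.1.**

(a) *If $X,X'$ are $h$-pure, then $X^*\otimes X'$ is homotopy equivalent to $\mathsf H(X)^*\otimes\mathsf H(X')$ in degree $0$. Hence homotopy classes of maps $X\to X'[i]$ vanish for $i\neq0$, and for $i=0$ they are the homomorphisms $\mathsf H(X)\to\mathsf H(X')$.*

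(b) *Purity is preserved by summands, tensor products, restriction, inflation and Brauer quotients. It is preserved by induction if $h$ is the restriction of an invariant function on the larger group.*

(c) *A pure complex over $k$ lifts to $\mathcal O$, uniquely up to homotopy equivalence.*

(d) *Suppose a normal $\ell$-subgroup $Z$ acts freely on the terms of an $h$-pure complex $X$, and $h(R)$ depends only on $RZ/Z$. Then the coinvariants $X_Z$ are $h$-pure for $\Delta/Z$.*

*Proof.* (a) The complex $X^*\otimes X'$ is $0$-pure. By a theorem of Bouc (see the appendix of [BDR]), a $0$-pure complex is homotopy equivalent to a module in degree $0$. This passes from $k$ to $\mathcal O$ because homomorphisms between $\ell$-permutation modules lift.

(b) Use the standard formulas for Brauer quotients, including the Mackey formula.

(c) By (a), the homotopy classes $X\to X[i]$ vanish for $i=1,2$. So Rickard's lifting argument [Ri2, §5] applies.

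(d) For $Z\le R$ the natural chain map
$$\Big(\bigoplus_{R'}X(R')\Big)_Z\longrightarrow X_Z(R/Z),\tag{2}$$
where $R'$ runs over the complements of $Z$ in $R$, is an isomorphism. This is seen on $R$-stable bases. The direct sum is a bounded complex of free $kZ$-modules with cohomology in one degree. It therefore splits over $kZ$, and its coinvariants have cohomology in that degree only. ∎

For a finite group $T$ and a virtual complex representation $V$, put $d_V(Q)=\dim V^Q$. Let $\mathcal D(T)$ be the group of these functions.

For an actual representation $V$, let $E_V$ be the reduced cochain complex of an equivariant cell decomposition of the sphere $V\cup\{\infty\}$. Extend this to virtual $V$ using duals and tensor products. Then $E_V$ is $2d_V$-pure, $\mathsf H(E_V)$ is the trivial module $\mathcal O$, and $E_V(Q)=k\otimes E_{V^Q}$.

## 3. Deligne–Lusztig varieties and automorphisms

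In §§3–5 the block $b$ is not isolated.

### 3.1 Making all automorphisms algebraic

We extend the restriction of scalars used in [R1]. Let $\mathcal A$ be the centraliser of $F$ in the group generated by the bijective endomorphisms of $\mathbf G$. By [GLS, §§1.15, 2.5],
$$\mathrm{Aut}(G)=\mathcal A/\langle F\rangle,\qquad\mathcal A=\mathcal A_0\rtimes\langle\phi\rangle .$$
Here $\mathcal A_0$ consists of the algebraic automorphisms in $\mathcal A$, and $\phi$ is a Steinberg endomorphism with $F\in\mathcal A_0\phi^r$. Define
$$\underline{\mathbf G}=\{u:\mathrm{Aut}(G)\to\mathbf G\mid u(ax)=a(u(x))\text{ for }a\in\mathcal A_0\}\cong\mathbf G^r,\qquad(\underline Fu)(x)=\phi(u(\phi^{-1}x)).$$

The map $\underline F$ permutes the factors cyclically, and $\underline F^r$ acts as $F$ on each. Its fixed points are the functions $x\mapsto x(g)$ with $g\in G$. Right translation defines an algebraic action of $\mathrm{Aut}(G)$ on $\underline{\mathbf G}$. It commutes with $\underline F$ and extends the action on $G$. Inner and diagonal automorphisms act by conjugation, and the stabiliser of each simple factor is $\mathcal A_0$.

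As for any cyclically permuted product, projection to one factor identifies the stable Levi subgroups, their finite groups and the rational series. **From now on we write $(\mathbf G,F)$ for $(\underline{\mathbf G},\underline F)$.**

### 3.2 The complexes

Put $e=e_s^L$. Let $N\le G$ and $\Gamma^e\le\mathrm{Aut}(G)$ be the stabilisers of $(\mathbf L,e)$. By duality $N/L$ is a section of $C_{\mathbf G^*}(s)/C^\circ_{\mathbf G^*}(s)$, so it is an abelian $\ell'$-group.

Choose a regular embedding $\mathbf G\le\tilde{\mathbf G}$, and put $\tilde G=\tilde{\mathbf G}^F$ and $\tilde L=(\mathbf LZ(\tilde{\mathbf G}))^F$. Let $\Lambda\trianglelefteq\Gamma^e$ be the group of automorphisms induced by $\tilde L$.

By a *parabolic* we mean a parabolic subgroup $\mathbf P=\mathbf U\rtimes\mathbf L$. Its stabiliser $\Gamma_{\mathbf P}$ in $\Gamma^e$ contains $\Lambda$. The group $G\rtimes\Gamma_{\mathbf P}$ acts on
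$$\mathbf Y_{\mathbf P}=\{g\mathbf U\mid g^{-1}F(g)\in\mathbf UF(\mathbf U)\},$$
and $(l^{-1},\mathrm{ad}\,l)$ acts as right multiplication by $l^{-1}$ for $l\in L$. Let $C_{\mathbf P}=\mathrm G\Gamma_c(\mathbf Y_{\mathbf P},\mathcal O)e$ be the $e$-part of Rickard's complex [Ri1]. For an $\ell$-subgroup $Q\le\Gamma_{\mathbf P}$ put $h_{\mathbf P}(Q)=\dim\mathbf Y_{\mathbf P}^Q$. We pull such functions back along homomorphisms without changing notation.

**Lemma 3.1.** *The complex $C_{\mathbf P}$ is $h_{\mathbf P}$-pure. It can be chosen so that $C_{\mathbf P}(R)=0$ unless $R$ is $G$-conjugate to a subgroup of $\Gamma_{\mathbf P}$.*

*Proof.* By [Ri1], the Brauer quotient of Rickard's complex at $R$ is the complex of $\mathbf Y_{\mathbf P}^R$. It may be taken to be zero when this variety is empty.

Let $Q$ be the image of $R$ in $\Gamma_{\mathbf P}$. We apply [BDR] to the disconnected group $\mathbf G\rtimes Q$. If $\mathbf Y_{\mathbf P}^R\ne\emptyset$, then $R$ is $G$-conjugate to $Q$. Moreover $\mathbf Y^Q_{\mathbf P}$ is the Deligne–Lusztig variety of $C_{\mathbf P}(Q)\le C_{\mathbf G}(Q)$ [BDR, Proposition 3.4, Lemma 3.7]. It is induced from the variety for $C^\circ_{\mathbf G}(Q)$.

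By [BDR, Proposition 4.11, Theorem 4.14], $\mathrm{br}_Q(e)$ is a sum of series idempotents of $C^\circ_{\mathbf L}(Q)^F$ that are regular in $C_{\mathbf G}^\circ(Q)$. Here regular means that the connected centraliser of the semisimple label lies in the dual Levi subgroup. For such a series the cohomology is concentrated in the degree given by the dimension [BR, §11]. ∎

Put $M_{\mathbf P}=\mathsf H(C_{\mathbf P})$.

**Lemma 3.2.** *For any two parabolics, $M_{\mathbf P}\cong M_{\mathbf P'}$ as modules for $G\rtimes(\Gamma_{\mathbf P}\cap\Gamma_{\mathbf P'})$.*

*Proof.* The bimodules are isomorphic by [BDR, §6 and Theorem 7.2]. We recall the isomorphism. Put
$$\mathbf Y_{\mathbf P,\mathbf P'}=\{(g\mathbf U,g'\mathbf U')\mid g^{-1}g'\in\mathbf U\mathbf U',\ g'^{-1}F(g)\in\mathbf U'F(\mathbf U)\}.$$
The condition $g\mathbf U\in\mathbf Y_{\mathbf P}$ defines a closed subvariety, which maps smoothly onto $\mathbf Y_{\mathbf P}$ with affine spaces as fibres. Bonnafé, Dat and Rouquier prove that restriction to this subvariety is an isomorphism on the $e$-part of cohomology. The same applies to $\mathbf Y_{\mathbf P',F(\mathbf P)}$ and $\mathbf Y_{\mathbf P'}$. Finally, the map $(y,y')\mapsto(y',F(y))$ identifies the cohomology of $\mathbf Y_{\mathbf P,\mathbf P'}$ and $\mathbf Y_{\mathbf P',F(\mathbf P)}$.

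All these morphisms commute with $G\rtimes(\Gamma_{\mathbf P}\cap\Gamma_{\mathbf P'})$. Hence so do the pull-back and trace maps they induce. ∎

**Lemma 3.3.** *Every $\ell$-subgroup $S\le\Gamma^e$ stabilises a parabolic.*

*Proof.* Suppose first that the Dynkin diagram of a simple factor has no automorphism of order $\ell$. Then $S_0=S\cap\mathcal A_0$ lies in $\mathrm{ad}(N)\Lambda$, hence in $\Lambda$. So $S_0$ stabilises every parabolic. Choose a parabolic in one simple factor from each $S$-orbit and transport it by $S$. The product is $S$-stable.

Otherwise $\ell=2$ and the type is $A$, $D$ or $E_6$, or $\ell=3$ and the type is $D_4$. As $\mathbf L$ is proper, its components have type $A$ or $D$ in the first case and type $A$ in the second. Modulo the centre, an isolated element has order $1$ in type $A$ and order at most $2$ in type $D$. Since $s$ is an isolated $\ell'$-element of $\mathbf L^*$, it is central in $\mathbf L^*$.

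Thus $s$ corresponds to a linear $\ell'$-character $\theta$ of $(\mathbf L/[\mathbf L,\mathbf L])^F$. It is the only such character belonging to $e$, so it is $S$-invariant. View $\theta$ as a character of the cocharacter lattice $Y$ of $\mathbf L/[\mathbf L,\mathbf L]$.

Let $y\in Y$ be the image of a coroot $\alpha^\vee$ outside $\mathbf L$. Since $C^\circ_{\mathbf G^*}(s)=\mathbf L^*$, we have $\theta(y)\ne1$. Therefore
$$\theta\Big(\sum_{x\in S}x(y)\Big)=\theta(y)^{|S|}\ne1 .$$
The sum is nonzero, so $y$ does not vanish on $X(\mathbf L)^S$. Hence some $\lambda\in X(\mathbf L)^S$ is nonzero on all the coroots outside $\mathbf L$. The roots with $\langle\lambda,\alpha^\vee\rangle\ge0$ define an $S$-stable parabolic. ∎

### 3.3 Endomorphisms

Let $M$ be the common restriction of the $M_{\mathbf P}$ to $G\rtimes\Lambda$. By Lemma 3.2 it is $\Gamma^e$-stable. For $n\in N$ choose $\theta_n\in\mathrm{GL}(M)$ that induces the automorphism $\mathrm{ad}\,n$ on the action of $G\rtimes\Lambda$. Then $u_n=n^{-1}\theta_n$ commutes with $G$.

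**Lemma 3.4.** *The module $M$ is a progenerator for $\mathcal OGe_s^G$. Its endomorphism ring over $G$ is free over $\mathcal OLe$, with*
$$\mathrm{End}_G(M)=\bigoplus_{n\in N/L}u_n\,\mathcal OLe,\qquad\mathrm{End}_{G\rtimes\Lambda}(M)=(\mathcal OLe)^\Lambda .$$

*Proof.* We use the regular embedding as in [BDR, §7]. The module $\tilde M=\mathcal O\tilde G\otimes_{\mathcal OG}M\cong M\otimes_{\mathcal OL}\mathcal O\tilde L$ is the corresponding cohomology module for $\tilde{\mathbf G}$.

Write $e=\sum e_{\tilde s}^{\tilde L}$, where $\tilde s$ runs over the classes of $\ell'$-elements above the class of $s$. The centralisers $C_{\tilde{\mathbf G}^*}(\tilde s)$ are connected and lie in $\tilde{\mathbf L}^*$. Hence $N/L$ permutes the summands freely, and its orbits correspond to the series idempotents of $\tilde G$ in $e_s^G$. By [BR], each $\tilde Me_{\tilde s}^{\tilde L}$ is a Morita bimodule between $\mathcal O\tilde Ge_{\tilde s}^{\tilde G}$ and $\mathcal O\tilde Le_{\tilde s}^{\tilde L}$. Restriction to $G$ gives the first assertion.

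The extension of $u_n$ to $\tilde M$ satisfies $u_n(ml)=u_n(m)\,nln^{-1}$ for $l\in\tilde L$. It follows that $\mathrm{End}_{\tilde G}(\tilde M)=\bigoplus u_n\,\mathcal O\tilde Le$. The identity component for the grading by $\tilde G/G$ is $\mathrm{End}_G(M)$, which gives the first formula.

An endomorphism that also commutes with $\Lambda$ commutes with $\tilde L$ on $\tilde M$. It therefore commutes with each $e_{\tilde s}^{\tilde L}$, so it involves only the coset $n\in L$. This gives the second formula. ∎

Let $f$ be a primitive idempotent of the commutative algebra $(\mathcal OLe)^\Lambda$ with $bMf\ne0$. The $N$-orbit sums of such primitive idempotents are central in $\mathrm{End}_G(M)$. So $f$ is unique up to $N$-conjugacy, $Mf$ is a progenerator for a sum of blocks of $G$, and
$$\mathrm{End}_G(Mf)=\bigoplus_{n\in N_f/L}u_n\,\mathcal OLf.\tag{3}$$

Let $\Gamma$ be the stabiliser of $f$ in $\Gamma^e$. Call $(\gamma,\sigma)\in\mathrm{Aut}(G)\times\mathcal H$ *admissible* if $\gamma(\mathbf L)=\mathbf L$ and the pair fixes $e$ and $f$. Then $\gamma$ normalises $\Gamma$ and $\Lambda$.

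**Lemma 3.5.** *If $(\gamma,\sigma)$ fixes $b$, it becomes admissible after $\gamma$ is multiplied by an inner automorphism. In particular $\mathrm{Aut}(G)_b\le\mathrm{Inn}(G)\Gamma$.*

*Proof.* Take a pair $(\mathbf T,\theta)$ in the series of $s$ in $\mathbf L$. It determines $\mathbf L$: the coroots of $\mathbf L$ are those in the rational span of the coroots killed by $\theta$.

The image of $(\mathbf T,\theta)$ under $(\gamma,\sigma)$ lies in the series of $s$ in $\mathbf G$. It is therefore $G$-conjugate to a pair in the series of $s$ in $\mathbf L$. So we may assume that $\mathbf L$ and $e$ are fixed.

Cohomology is defined over $\mathbb Z_\ell$, so $(\gamma,\sigma)$ carries $M_{\mathbf P}$ to $M_{\gamma(\mathbf P)}$. Hence it carries $f$ to an $N$-conjugate, and we adjust $\gamma$ by an element of $N$. ∎

## 4. The equivariant equivalence

Fix a Sylow $\ell$-subgroup $S$ of $\Gamma$ and an $S$-stable parabolic $\mathbf P$.

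**Lemma 4.1.** *There is a central extension $\hat\Gamma\to\Gamma$ with cyclic $\ell'$-kernel, containing $\Lambda$ as a normal subgroup, such that $Mf$ extends to a $G\rtimes\hat\Gamma$-module $\hat M$. The kernel acts by scalars, and $\hat M\cong M_{\mathbf P}f$ on $G\rtimes S$. For admissible $(\gamma,\sigma)$, conjugation by $\gamma$ lifts to some $\hat\gamma\in\mathrm{Aut}(\hat\Gamma)$ such that $(\gamma,\hat\gamma,\sigma)$ fixes $\hat M$ up to isomorphism.*

*Proof.* Put $W=\Gamma/\Lambda$ and $W_1=S\Lambda/\Lambda$. The algebra $(\mathcal OLf)^\Lambda$ is commutative and local. Its unit group is $k^\times\times\mathcal U$, where $k^\times$ consists of Teichmüller scalars and $\mathcal U$ is the group of principal units. The group $\mathcal U$ is uniquely divisible by integers prime to $\ell$.

Let $\mathcal E$ be the group of pairs $(x,\theta)\in\Gamma\times\mathrm{GL}(Mf)$ such that $\theta$ induces $x$ on the action of $G\rtimes\Lambda$. It contains $\Lambda$ as a normal subgroup. Lemma 3.4 gives an extension
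$$1\to\mathcal U\to\mathcal E/(\Lambda\times k^\times)\to W\to1 .$$
Over an $\ell$-subgroup of $W$, the $\mathcal U$-classes of splittings correspond to the isomorphism classes of extensions of $Mf$. In particular $M_{\mathbf P}f$ gives a splitting over $W_1$. Restriction $H^2(W,\mathcal U)\to H^2(W_1,\mathcal U)$ is injective, so the sequence splits.

Relative to a splitting over $W$, the geometric splitting defines a class in $H^1(W_1,\mathcal U)$. Its conjugate by $x\in\Gamma$ is given by $M_{x(\mathbf P)}f$. By Lemma 3.2 the two classes agree on $W_1\cap{}^xW_1$. By the stable element theorem, there is a unique $\mathcal U$-class of splittings over $W$ extending the geometric class.

Choose one that contains the geometric splitting. Its preimage in $\mathcal E/\Lambda$ is a central extension of $W$ by $k^\times$. The elements of order dividing $|W|$ generate a finite characteristic subgroup that maps onto $W$. Let $\hat\Gamma\le\mathcal E$ be the preimage of this subgroup. It acts on $Mf$ as required.

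By Lemma 3.2 and Sylow's theorem, our splitting gives $M_{\mathbf P'}f$ on every $\ell$-subgroup of $W$ that stabilises a parabolic $\mathbf P'$. This property characterises its class, and it is preserved by admissible pairs.

An admissible pair is realised by a $\sigma$-semilinear bijection of $Mf$, which acts on $\mathcal E$ by conjugation. After multiplication by an element of $\mathcal U$ it normalises the splitting, and hence $\hat\Gamma$. This defines $\hat\gamma$. ∎

To extend the complex as well, we must make its degree function invariant under $\Gamma$.

**Lemma 4.2.** *There is a conjugation-invariant function $h$ on the $\ell$-subgroups of $\Gamma$ with $h|_S-h_{\mathbf P}\in2\mathcal D(S)$. It can be chosen so that, for every admissible $(\gamma,\sigma)$, we have ${}^\gamma h-h=2d_V$ for a virtual complex representation $V$ of $\Gamma$.*

*Proof.* Consider parabolics stable under an $\ell$-group $T\le\Gamma$. For $Q\le T$, the group $C_{\mathbf U}(Q)$ is the unipotent radical of a parabolic subgroup of $C^\circ_{\mathbf G}(Q)$ with Levi complement $C_{\mathbf L}^\circ(Q)$. Let $\delta(\mathbf P_1,\mathbf P_2)(Q)$ count its roots in $C_{\mathbf U_1}(Q)$ but not in $C_{\mathbf U_2}(Q)$.

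This is the fixed-point dimension function of $\mathfrak u_1/(\mathfrak u_1\cap\mathfrak u_2)$, where $\mathfrak u_i=\mathrm{Lie}\,\mathbf U_i$. As $p\nmid|T|$, that representation lifts to characteristic zero, so $\delta(\mathbf P_1,\mathbf P_2)\in\mathcal D(T)$. Also $h_{\mathbf P_1}=\delta(\mathbf P_1,F\mathbf P_1)$.

Pairing each root with its negative shows that $\delta$ is symmetric. It also shows that
$$\delta(\mathbf P_1,\mathbf P_2)+\delta(\mathbf P_2,\mathbf P_3)-\delta(\mathbf P_1,\mathbf P_3)$$
is twice the dimension function of $(\mathfrak u_1\cap\mathfrak u_3)/(\mathfrak u_1\cap\mathfrak u_2\cap\mathfrak u_3)$. Since $F$ commutes with $T$, we have $\delta(F\mathbf P_1,F\mathbf P_2)=\delta(\mathbf P_1,\mathbf P_2)$. Thus
$$h_{\mathbf P_1}\equiv\delta(\mathbf P_1,\mathbf P_2)+h_{\mathbf P_2}+\delta(F\mathbf P_2,F\mathbf P_1)\equiv h_{\mathbf P_2}\pmod{2\mathcal D(T)}.\tag{4}$$

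*Suppose $\ell$ is odd.* The formula $d_V(Q)=\langle V,1_Q^S\rangle$ identifies $\mathcal D(S)$ with the dual of the lattice of rational-valued virtual characters. Artin's induction theorem then gives two facts. Elements of $\mathcal D(S)$ are determined by their values on cyclic subgroups. And $|S|$ times any invariant integer function on cyclic subgroups extends to an element of $\mathcal D(S)$.

For a cyclic $\ell$-subgroup $C\le\Gamma$, let $g(C)\in\{0,1\}$ be the parity of $h_{\mathbf P'}(C)$ for a $C$-stable parabolic $\mathbf P'$. By Lemma 3.3 and (4) this is well defined. It is invariant under $\Gamma$ and under admissible $\gamma$.

Let $h\in\mathcal D(S)$ extend $|S|g$. Applying the second fact to $(g-h_{\mathbf P})/2$ gives $h\equiv|S|h_{\mathbf P}\equiv h_{\mathbf P}$ modulo $2\mathcal D(S)$. The first fact, applied to subgroups of $S$, shows that $h$ inherits the invariance of $g$. So $h$ extends to the $\ell$-subgroups of $\Gamma$, and ${}^\gamma h=h$.

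*Suppose $\ell=2$.* The Burnside ring of $S$ modulo $2$ is finite and local. The $S$-set $\Gamma/S$ has odd size, so it is a unit there. Choose $m\ge1$ with $[\Gamma/S]^m\equiv1$.

For $d_V\in\mathcal D(S)$, let $I(d_V)$ be the dimension function of
$$\mathrm{Ind}_S^\Gamma V\otimes\mathbb C[\Gamma/S]^{\otimes(m-1)} .$$
By the Mackey formula, induction and tensoring with permutation modules are well defined on dimension functions. Put $h=I(h_{\mathbf P})$. The Mackey formula and (4) give
$$h|_S\equiv[\Gamma/S]^m\,h_{\mathbf P}\equiv h_{\mathbf P}\pmod{2\mathcal D(S)}.$$
For the last assertion we may multiply $\gamma$ by an element of $\Gamma$ so that it normalises $S$. Then ${}^\gamma h-h=I(h_{\gamma(\mathbf P)}-h_{\mathbf P})$, and (4) applies again. ∎

**Theorem 4.3.** *Let $\bar G=G/Z$ and $\bar b$ be as in Theorem B. There are a group $H$ and a block $c$ of $H$ with the following property. For every finite $A\trianglerighteq\bar G$ stabilising $\bar b$, there are a finite group $B$, a homomorphism $\pi:B\to A$, and a complex $X$ for*
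$$\Delta=\{(a,x)\in A\times B\mid a\pi(x)^{-1}\in\bar G\}$$
*such that:*

(i) *The kernel of $\pi$ is a central $\ell'$-group, $H=\pi^{-1}(\bar G)$ and $A=\bar G\pi(B)$. The group $\bar L=L/Z$ lifts to a normal subgroup of $B$, and $H/\bar L$ is a nilpotent $\ell'$-group.*

(ii) *$X$ is pure for a function pulled back from $B$. We have $X(R)=0$ unless $R$ is $(\bar G\times1)$-conjugate to some $\Delta Q=\{(\pi(x),x)\mid x\in Q\}$.*

(iii) *$X$ induces a Rickard equivalence, and $\mathsf H(X)$ a Morita equivalence, between $\mathcal O\bar G\bar b$ and $\mathcal OHc$.*

(iv) *Every $z\in C_A(\bar G)$ has a preimage $\hat z\in C_B(H)$ such that $(z,\hat z)$ acts trivially on $X$.*

*Proof.* Write $h|_S-h_{\mathbf P}=2d_V$. The complex $C_{\mathbf P}f\otimes E_V$ for $G\rtimes S$ is $h$-pure, and its cohomology is the restriction of $\hat M$. Its induction to $G\rtimes\hat\Gamma$ is $h$-pure. The index is prime to $\ell$, so $\hat M$ is a summand of the cohomology of the induced complex.

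By Lemma 2.1(a) the corresponding idempotent lifts to the homotopy category. This gives an $h$-pure summand $\hat X$ with $\mathsf H(\hat X)=\hat M$. By Lemma 3.1, $\hat X(R)=0$ unless $R$ is $G$-conjugate into $\hat\Gamma$.

Restrict to the stabiliser of $b$ and $Z$ in $\hat\Gamma$, and form $(b\hat X)_Z$. The $\ell'$-part of $Z$ acts trivially on $b\hat X$ and the $\ell$-part acts freely. By Lemma 2.1(d) and (2), purity and the vanishing property persist.

Automorphisms of $\bar G$ lift uniquely to $G$. Define
$$B=\{(a,y)\in A\times\hat\Gamma\mid y\text{ lies above }\mathrm{ad}\,a\},\qquad\pi(a,y)=a .$$
The group $H=\pi^{-1}(\bar G)$ is independent of $A$ and is a central extension of $N_f/Z$. We embed $\bar L$ by $l\mapsto(l,\mathrm{ad}\,l)$, using $\Lambda\trianglelefteq\hat\Gamma$. With Lemma 3.5 this gives (i).

Let $X$ be the pull-back of $(b\hat X)_Z$ along the homomorphism $(a,(a',y))\mapsto(aa'^{-1},y)$. Then (ii) holds, and (iv) holds with $\hat z=(z,1)$.

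For (iii), first let $Z=1$. An element $(n,y)\in H$ acts on $Mf$ as $u_n$ times a unit of $(\mathcal OLf)^\Lambda$. Let $\varepsilon$ be the idempotent of the character by which $\ker\pi$ acts on the right. By (3), $\mathcal OHf\varepsilon\cong\mathrm{End}_G(Mf)^{\rm op}$. So $Mf$ is a Morita bimodule, and we let $c$ correspond to $b$. The left and right actions of $Z$ agree, so this equivalence passes to the quotients by $Z$.

We may replace $X$ by $Xc$, since the complement is contractible by Lemma 2.1(a). By (ii) the terms of $X$ are projective on both sides. Taking fixed points of $\bar G$, or of $H$, in $X^*\otimes X\simeq\mathsf H(X)^*\otimes\mathsf H(X)$ shows that $X$ is a Rickard complex. ∎

## 5. Transfer of character triples

Keep the notation of Theorem 4.3, but write $G,b$ for $\bar G,\bar b$. We identify $\ell$-subgroups of $H$ with their images in $G$. For the principle that graded equivalences give relations between character triples, see Marcus–Minuţă [MM].

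For an $\ell$-subgroup $Q\le H$, the complex $X(\Delta Q)$ is pure for
$$N_\Delta(\Delta Q)=(C_G(Q)\times1)\,\Delta N_B(Q).$$
Lift it to $\mathcal O$ by Lemma 2.1(c), and let $M_Q$ be its cohomology. This module is projective over $C_G(Q)$ and over $C_H(Q)$. By uniqueness of lifts, the elements $(z,\hat z)$ act trivially on it.

The class of $X$ is an $\ell$-permutation equivalence. We apply the structure theory of such equivalences [BP, §§10–11], together with Theorem 4.3(ii). It provides maximal Brauer pairs $(D,\beta_D)$ of $b$ and $(D,\kappa_D)$ of $c$ whose subpairs $(Q,\beta_Q)$ and $(Q,\kappa_Q)$ have these properties:

* The two fusion systems on $D$ coincide.
* The Brauer pairs at which the class of $X$ is nonzero are the $G\times H$-conjugates of those given by $(\Delta Q,\beta_Q,\kappa_Q)$.
* The class of $\beta_QX(\Delta Q)\kappa_Q$ is again an $\ell$-permutation equivalence.

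By purity, no cancellation occurs in Euler characteristics. The first two properties therefore give $M_Q\kappa_Q=\beta_QM_Q$. By the third, this bimodule induces a bijection of irreducible characters. Being projective on both sides, it is a Morita bimodule by Broué's criterion [Br].

We also use Marcus's theorem [Ma]. It says that a Morita bimodule between normal subgroups, extended to the diagonal subgroup, induces a Morita bimodule between the overgroups.

Let $\tau$ be a chain in $H$ with last term $Q$, and let $H_\tau\le I\le B_\tau$. Let $V$ be a projective representation of $I$ with factor set inflated from $I/H_\tau$. Define
$$\Phi(V)=\mathrm{Ind}_{C_G(Q)\pi(I)}^{G_\tau\pi(I)}\big(M_Q\otimes_{C_H(Q)}V\big),$$
where $a\in C_G(Q)\pi(x)$ acts on the tensor product by $(a,x)\otimes V(x)$.

Under $I/H_\tau\cong G_\tau\pi(I)/G_\tau$, the representation $\Phi(V)$ has the same factor set as $V$. The construction commutes with conjugation by $B$, with restriction to smaller $I$, and with tensoring by projective representations of $I/H_\tau$.

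**Proposition 5.1.** *The map $(\tau,\psi)\mapsto(\tau,\Phi\psi)$ induces a defect-preserving $B$-equivariant bijection $\mathcal C(c)/H\to\mathcal C(b)/G$. If the triples of two pairs are related by $\sim_H$ through $(\mathcal P_1,\mathcal P_2)$, then their images are related by $\sim_G$ through $(\Phi\mathcal P_1,\Phi\mathcal P_2)$.*

*Proof.* *The bijection.* By the Fong–Reynolds theorem, $\mathcal C(c)/H$ is parametrised by the following data: a chain $\tau$ in $D$ up to fusion, with last term $Q$, and a character of $H_{\tau,\kappa_Q}$ above $\kappa_Q$. The same description holds for $b$.

Equality of the fusion systems gives $H_{\tau,\kappa_Q}/C_H(Q)\cong G_{\tau,\beta_Q}/C_G(Q)$. By Marcus's theorem, $M_Q\kappa_Q$ induces a Morita equivalence between $\mathcal OH_{\tau,\kappa_Q}\kappa_Q$ and $\mathcal OG_{\tau,\beta_Q}\beta_Q$. This preserves defects of characters, and after induction it is $\Phi$. The first assertion follows. It implies $A_{\tau,\Phi\psi}=G_\tau\pi(B_{\tau,\psi})$.

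*Centralisers and scalars.* Defect groups of blocks of $G_\tau$ contain $Q$, so their centralisers stabilise $\tau$. This gives the centraliser condition. The factor sets agree, as noted above. For $z\in C_A(G)$, the scalar of $(\Phi\mathcal P_i)(z)$ is that of $\mathcal P_i(\hat z)$. So the scalars agree too.

*Blocks.* Let $H\le J\le HB_{\tau,\psi}$ and $J'=G\pi(J)$, so that $J'_\tau=G_\tau\pi(J_\tau)$. The complex
$$X_J=\mathrm{Ind}_{\Delta\cap(J'\times J)}^{J'\times J}X$$
is pure. Its cohomology is a Morita bimodule between $\mathcal OJ'b$ and $\mathcal OJc$. This gives a bijection $u\mapsto u'$ of blocks that does not depend on $\tau$. It suffices to prove that if the block of an irreducible $J_\tau$-module $V$ induces to $u$, then the block of $\Phi(V)$ induces to $u'$.

The pure complex $(1-u')X_Ju$ has zero cohomology, so it is contractible. Hence $(1-\mathrm{br}_Q(u'))X_J(\Delta Q)\,\mathrm{br}_Q(u)$ is acyclic. By the Mackey formula, the cohomology of $X_J(\Delta Q)$ has the summand
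$$Y=\mathrm{Ind}_{(C_G(Q)\times1)\Delta C_J(Q)}^{C_{J'}(Q)\times C_J(Q)}(k\otimes M_Q).$$
So $(1-\mathrm{br}_Q(u'))\,Y\,\mathrm{br}_Q(u)=0$.

On $J_\tau$-modules, $\Phi$ is the tensor product with $\mathrm{Ind}_{(C_G(Q)\times1)\Delta J_\tau}^{J'_\tau\times J_\tau}M_Q$. The reduction of this bimodule is generated by $Y$. The idempotents $\mathrm{br}_Q(u')$ and $\mathrm{br}_Q(u)$ are central in $kJ'_\tau$ and $kJ_\tau$. So the same vanishing holds for the whole bimodule.

Finally, $QC_J(Q)\le J_\tau\le N_J(Q)$. Hence $\mathrm{br}_Q(u)$ is the sum of the blocks of $J_\tau$ inducing to $u$, and likewise for $u'$. This proves the claim. ∎

### Proof of Theorem B

(1) Use Theorem 4.3(i). The group $\pi(H)$ is proper in $G$, because $G$ is perfect and $\pi(H)/\bar L$ is abelian with $\bar L\ne G$. By (i) and (iv), $\pi^{-1}(Z(G))$ is central in $H$. This gives the inequality.

(4) Replace $A$ by $N_A(U)_b$ and apply Proposition 5.1.

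(2) Apply Proposition 5.1 to the one-term chains $(1)$ and $(Q)$. The blocks $c_Q$ and $b_Q$ are the orbit sums of $\kappa_Q$ and $\beta_Q$. So $\Phi$ gives bijections $\mathrm{Irr}_0(c)\to\mathrm{Irr}_0(b)$ and $\mathrm{Irr}_0(c_Q)\to\mathrm{Irr}_0(b_Q)$. By the Frattini argument, $N_A(D)=N_G(D)\pi(N_B(D))$. Hence if $\Omega$ gives $\mathrm{AM}(B,c,Q)$, then $\Phi\Omega\Phi^{-1}$ gives $\mathrm{AM}(A,b,Q)$.

(3) Let $A\trianglerighteq G$ be arbitrary and construct $B$ for $A_b$. Let $(a,\sigma)\in A\times\mathcal H$ fix $b$. After multiplying $a$ by an element of $G$, we may assume that $(\gamma,\sigma)$ is admissible, where $\gamma=\mathrm{ad}\,a$. With $\hat\gamma$ from Lemma 4.1, define $\hat a\in\mathrm{Aut}(B)$ by
$$\hat a(x,y)=(axa^{-1},\hat\gamma(y)).$$

The twist of $\hat X$ by $(\gamma,\hat\gamma,\sigma)$ is ${}^\gamma h$-pure and has cohomology $\hat M$. By Lemmas 4.2 and 2.1(a), it is homotopy equivalent to $\hat X\otimes E_V$ for a virtual complex representation $V$ of $\Gamma$.

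The complex $E_V(Q)$ lifts equivariantly to $E_{V^Q}$, whose cohomology is the trivial module. So tensoring with $E_V$ does not change the modules $M_Q$. Therefore $(a,\hat a,\sigma)$ carries $M_Q$ to $M_{\hat a(Q)}$ for every $Q$. In particular $(\hat a,\sigma)$ fixes $c$, and
$$\Phi(\mathcal P)^{(a,\sigma)}\cong\Phi\big(\mathcal P^{(\hat a,\sigma)}\big)\tag{5}$$
for all the projective representations considered above.

Adjusting $a$ and $\hat a$ by an element of $H$, we may assume that both normalise $D$. If the original $a$ normalised $D$, it has now been changed by an element of $N_G(D)$. This affects neither the characters nor the functions $\mu_i$.

Apply $\mathrm{AMN}(c)$ with ambient group $B\rtimes\mathrm{Aut}(B)_H$, and restrict the projective representations to $B$. Transport the result as in (2). By (5), the new bijection is $(a,\sigma)$-equivariant. Since $\Phi(\mu\mathcal P)=\mu\Phi(\mathcal P)$, formula (5) also shows that the functions $\mu_i$ for $(a,\sigma)$ are those for $(\hat a,\sigma)$. These agree by assumption. ∎

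## 6. Proof of Theorem A

We use the following known facts.

**(K1)** The relation $\ge_b$ is transitive and compatible with direct and wreath products. It depends only on the automorphisms induced by the ambient group [S2]. It lifts from quotients and is preserved by Clifford and Fong–Reynolds induction [NS, Lemma 3.12, Theorem 3.14].

**(K2)** Let $K\le J$ be normal in $B$. Let $c$ be a $B$-stable block of $J$ with defect group $D$, covering a $B$-stable block $v$ of $K$. If $Q$ is characteristic in $D\cap K$, then $\mathrm{AM}(B,v,Q)$ implies $\mathrm{AM}(B,c,Q)$. See [NS, Proposition 4.7] and [R2, §1.2].

**(K3)** Let $K_0\le K$ be normal in $B$, and let $D$ be an $\ell$-group with $K=K_0D$ and $K_0\cap D\le Z(K)$. Then there is an $N_B(D)$-equivariant bijection $\mathrm{Irr}_0(K\mid D)\to\mathrm{Irr}_0(N_K(D)\mid D)$ satisfying (1) [NS, Theorem 5.13, Corollary 5.14]. Here $\mathrm{Irr}_0(K\mid D)$ is the set of height zero characters in blocks with defect group $D$.

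**Lemma 6.1.** *Let $K\le J$ be normal in $B$. Let $c$ be a $B$-stable block of $J$ covering a block $v$ of $K$. Let $c'$ be its Fong–Reynolds correspondent in $J_v$, with defect group $D$. If $N_B(D)$ normalises $Q\le D$, then $\mathrm{AM}(B_v,c',Q)$ implies $\mathrm{AM}(B,c,Q)$.*

*Proof.* The idempotent $\mathrm{br}_Q(v)$ acts as the identity on $c'_Q$. It is orthogonal to its conjugates under $N_J(Q)\setminus N_{J_v}(Q)$. So induction gives a bijection $\mathrm{Irr}_0(c'_Q)\to\mathrm{Irr}_0(c_Q)$, as it does from $c'$ to $c$. Now use $N_B(D)=N_J(D)N_{B_v}(D)$ and (K1). ∎

The next proof follows the argument of [R2, §3.3].

**Lemma 6.2.** *Let $K_0\le K$ be normal in $B$, with $K/K_0$ an $\ell$-group. Let $v$ be a $B$-stable block of $K$ with defect group $D$. If $D_0=D\cap K_0$ is normal in $B$, then $\mathrm{AM}(B,v,D)$ holds.*

*Proof.* By Lemma 6.1 we may assume that $v$ covers a $B$-stable block of $K_0$. Then $K=K_0D$.

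A character $\chi\in\mathrm{Irr}_0(v)$ lies over a linear character $\nu$ of $D_0$ [NS, Proposition 2.5]. Its Clifford correspondent $\psi\in\mathrm{Irr}(K_\nu)$ has the same defect. After conjugation, the block of $\psi$ therefore has defect group $D$. The pair $(\nu,\psi)$ is then unique up to $N_K(D)$-conjugacy.

Thus $\mathrm{Irr}_0(v)$ is parametrised by the $N_K(D)$-classes of pairs $(\nu,\psi)$ such that $\nu$ is linear and $D$-invariant, $\psi\in\mathrm{Irr}_0(K_\nu/\ker\nu\mid D/\ker\nu)$ lies over $\nu$, and $\psi^K$ lies in $v$. The same description holds for $v_D$, with $N_K(D)$ in place of $K$.

The group $D_0/\ker\nu$ is central in $B_\nu/\ker\nu$, and $K_\nu=(K_0)_\nu D$. Apply (K3) in this quotient, for one $\nu$ in each $N_B(D)$-orbit. The relation $\ge_b$ preserves the character $\nu$ and is compatible with block induction. By Brauer's first main theorem, the bijection therefore matches the pairs for $v$ with those for $v_D$. Lift and induce using (K1). ∎

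### Proof of $\mathrm{AM}(b,Q)$

If $b$ is isolated, this is the hypothesis. Otherwise take $B,H,c$ from Theorem 4.3 with $Z=1$. By the proof of Theorem B(2), it suffices to prove $\mathrm{AM}(B,c,Q)$.

The block $c$ covers a block $c_0=c_1\otimes\dots\otimes c_t$ of $L_0$. Each $c_i$ is isolated, since $s$ is isolated in $\mathbf L^*$. By Lemma 6.1 we may replace $B$ and $H$ by the stabilisers of $c_0$. The group $H/L_0$ has a normal abelian Sylow $\ell$-subgroup $T/L_0$, and $D\le T$.

Write $D_0=D\cap L_0=\prod D_i$, where $D_i$ is a defect group of $c_i$. Put $Q_i=D_i$ in case 1 and $Q_i=\mathrm{Cab}(D_i)$ in case 2. Then $Q_0=\prod Q_i$ equals $D_0$ or $\mathrm{Cab}(D_0)$, respectively.

If $L_i$ is quasi-simple, $\mathrm{AM}(c_i,Q_i)$ holds by hypothesis. Otherwise $L_i$ is solvable or $\mathrm{Sp}_4(2)\cong S_6$. As in [R2, §3.1], $\mathrm{AM}(c_i,D_i)$ then follows from [NS, Theorem 7.1], because $A_5$ and $A_6$ are AM-good. For these groups $D_i$ is abelian when $\ell\ge5$, so $Q_i=D_i$.

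The group $B$ permutes the $L_i$. By (K1) we obtain $\mathrm{AM}(B,c_0,Q_0)$, and then (K2) gives
$$\mathrm{AM}(B,c,Q_0).\tag{6}$$

We claim that $Q=C_D(Q_0)$ in case 2. Since $Q_0$ is abelian and normal in $D$, we have $Q_0\le Q\le C_D(Q_0)$. Conversely let $x\in C_D(Q_0)$. As $D/D_0$ is abelian,
$$[x,D]\le C_D(Q_0)\cap D_0=Q_0 .$$
The equality holds because maximal abelian normal subgroups of $\ell$-groups are self-centralising. So $\langle x,Q_0\rangle$ is abelian and normal in $D$, and $x\in Q$. This proves the claim.

Put $B'=N_B(Q_0)$, and define normal subgroups of $B'$ by
$$(K,K_0)=\begin{cases}(N_T(Q_0),\,N_{L_0}(Q_0))&\text{in case 1,}\\ (C_T(Q_0),\,C_{L_0}(Q_0))&\text{in case 2.}\end{cases}$$
In both cases $K/K_0$ is an $\ell$-group, $D\cap K=Q$, and $Q\cap K_0=Q_0\trianglelefteq B'$.

Choose a block $v$ of $K$ covered by $c_{Q_0}$ such that the Fong–Reynolds correspondent of $c_{Q_0}$ has defect group $D$. Then $v$ has defect group $Q$, and Lemma 6.2 gives $\mathrm{AM}(B'_v,v,Q)$. By (K2) and Lemma 6.1 we get $\mathrm{AM}(B',c_{Q_0},Q)$.

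Since $Q_0=Q\cap L_0$, we have $N_B(Q)\le B'$. Composing with (6) gives $\mathrm{AM}(B,c,Q)$. ∎

### Proof that $b$ is AM-good

This implication is noted in the final remark of [R2]. We give a direct proof.

The group $Q$ is self-centralising in $D$. So it contains $Z(G)_\ell$ and is non-central, and $N_G(Q)<G$. Let $A\trianglerighteq G$ stabilise $\chi\in\mathrm{Irr}_0(b)$, let $(\mathcal P_1,\mathcal P_2)$ afford (1), and put $Z=Z(G)\cap\ker\chi$. We use bars for quotients by $Z$.

Both projective representations descend to the quotient. Since $G$ is perfect, $C_{\bar A}(\bar G)=C_A(G)/Z$. So only the block condition needs attention.

The algebra $R=(k\bar A\bar b)^{\bar G}$ is graded by $A/G$, and $R_1$ is local. For homogeneous $r$, let $\omega_1(r)$ and $\omega_2(r)$ be the reductions of the scalars by which invariant lifts of $r$ and $\mathrm{br}_{\bar Q}(r)$ act in $\mathcal P_1$ and $\mathcal P_2$. The block condition is equivalent to $\omega_1=\omega_2$ [NS, Theorem 4.4].

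Both maps are multiplicative up to the same factor set, and they agree on $R_1$. Each is nonzero on $R_x$ exactly when $R_x$ contains a unit. These $x$ form a normal subgroup $I$ of $A/G$. Hence $\omega_2=\lambda\omega_1$ for an $A$-invariant homomorphism $\lambda:I\to k^\times$.

If $x$ centralises $Z_\ell$, then block induction in $\langle G,x\rangle$ commutes with passage to the quotient by $Z$ [NS, Proposition 2.4]. So $\lambda(x)=1$. Thus $\lambda$ is an invariant $\ell'$-character of a normal subgroup of $A/C_A(Z_\ell)$.

The group $Z_\ell$ is cyclic or a Klein four-group. So $A/C_A(Z_\ell)$ is abelian, or else $\ell=2$ and it is $S_3$. In the latter case $\lambda=1$. In both cases $\lambda$ extends to a linear $\ell'$-character of $A/C_A(Z_\ell)$. Multiplying $\mathcal P_1$ by this character gives $\omega_1=\omega_2$. It changes neither the factor set nor the scalars on $C_A(G)$. ∎
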